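\documentstyle[twocolumn,aps]{revtex}
\begin{document}
\draft

\title{Conduction and Local Moments in the Rocksalt Phase of RbC$_{60}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Rocksalt RbC$_{60}$ has the infrared transmission of a conductor and the NMR
response of localized spins. Two inequalities are derived that connect these
observations. The first bounds the kinetic energy $K$ of the carriers by the
transmission of a film of any thickness and depth profile, without
extrapolation to low frequencies. The second bounds the local spin
susceptibility from below in terms of $K/k_BT$, for arbitrary on-site,
Coulomb and vibronic interactions. Both are asymptotically attained. The
published data allow about 20 meV of kinetic energy from excitations below
0.5 eV. For an effective repulsion of 0.7 eV, the local susceptibility is then
at least 81\% of the free spin value if no weight lies higher, and about 55\%
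or more if the absorption continues unchanged to 1.5 eV.
\end{abstract}
\pacs{PACS: 78.30.-j, 78.66.Qh, 71.27.+a, 75.20.-g}
\narrowtext

RbC$_{60}$ takes several forms, depending on its thermal history. At high
temperature it has the rocksalt structure \cite{Zhu}. Martin {\it et al.}
\cite{Martin} concluded from IR transmission that this phase conducts, that
slow cooling gives a better conductor, and that quenching gives an insulator.
The last two were subsequently identified as a polymer \cite{polymer} and a
dimer phase \cite{dimer}, and photoemission placed the gap of the dimer phase
at 0.6 eV or more \cite{Poirier}. The electronic state of the rocksalt phase
is less clear.

Our starting point is a disagreement recorded in Ref.~\cite{Martin}. The IR
data on the rocksalt phase correspond to a nearly frequency independent
resistivity of 18 m$\Omega$-cm. Tycko {\it et al.} \cite{Tycko}, however,
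described the same phase as a paramagnet with spins localized on the
C$_{60}^-$ ions, and later photoemission found very little weight at the Fermi
level \cite{Rudolf}. Martin {\it et al.} observed that the material cannot be
an ordinary clean metal, but their Drude fit did not determine the plasma
frequency. We show that the transmission bounds the plasma frequency, and that
a small plasma frequency {\em requires} the local moments seen in NMR.

The argument has two steps. First, the spectral weight is obtained from the
transmission. Kuzmenko {\it et al.} \cite{Kuzmenko} showed how to recover the
weight hidden below the measured range when both parts of $\sigma(\omega)$ are
known (see also Ref.~\cite{Milton}). Here only an intensity is available, and
the film is not thin compared to the wavelength. Second, the weight is related
to the magnetism. The optical sum rule \cite{Maldague} has served as an
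empirical measure of correlations \cite{Qazilbash}, as an input to double
exchange theory \cite{Millis}, and as an upper bound on superconducting
transition temperatures \cite{Hazra}. To our knowledge it has not been used to
bound the spin response from below in an interacting system. No new
measurements are reported.

Consider a film occupying $0<x<d$, between vacuum and a substrate of real
index $n_s>0$, at normal incidence. Its dielectric function is
$\epsilon=n^2+\Delta\epsilon(x,\omega)$, where the real constant $n\geq1$
describes the background. We assume that $\omega\Delta\epsilon$ is analytic in
the upper half plane and continuous up to the real axis, that
${\rm Im}(\omega\Delta\epsilon)\geq0$ there, and that
$\Delta\epsilon(-\omega^*)=\Delta\epsilon(\omega)^*$. We also assume that
$v=-\omega^2\Delta\epsilon$ is bounded and tends to $\omega_p^2(x)$ as
$|\omega|\to\infty$. Any finite sum of damped Drude and Lorentz terms, with
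depth dependent strengths, qualifies.

Let $t$ be the power transmitted into the substrate, $t_0$ its value for
$\Delta\epsilon=0$, and $\omega_p^2$ the depth average of $\omega_p^2(x)$.
For every $\omega_1>0$,
\begin{eqnarray}
\omega_p^2&\leq&n^2\omega_1^2+\frac{2nc}{\pi d}
\Big[(\pi+2\arcsin|r|)\,\omega_1\nonumber\\
&&+\int_{\omega_1}^\infty\ln\frac{t_0}{t}\,
\frac{\omega\,d\omega}{\sqrt{\omega^2-\omega_1^2}}\Big],
\label{optical}
\end{eqnarray}
where $r=(n-1)(n-n_s)/[(n+1)(n+n_s)]$. The left side includes any Drude peak
lying below $\omega_1$, however narrow. The right side needs no data from that
region. The limit $\omega_1\to0$ is a trace formula of a familiar kind
\cite{trace}, and the square root kernel is due to Bode \cite{Bode}. What
removes the extrapolation is a lower bound on the transmitted phase.

To derive Eq.~(\ref{optical}), set $c=1$ and solve $E'=i\omega{\cal B}$,
${\cal B}'=i\omega\epsilon E$ with $E(d)=1$, ${\cal B}(d)=n_s$. The incident
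amplitude is $a=[E(0)+{\cal B}(0)]/2$, and $t=n_s/|a|^2$. For
${\rm Im}\,\omega\geq0$,
\[
\frac{d}{dx}{\rm Re}(E^*{\cal B})=-|{\cal B}|^2\,{\rm Im}\,\omega
-|E|^2\,{\rm Im}(\omega\epsilon)\leq0 .
\]
Hence ${\rm Re}(E^*{\cal B})\geq n_s$ throughout the film, so that $E\neq0$
and $Y={\cal B}/E$ has a positive real part. The expression
\begin{equation}
\ln a=\ln\frac{1+Y(0)}{2}-i\omega\int_0^dY\,dx
\label{loga}
\end{equation}
therefore defines a logarithm that is analytic in the upper half plane (compare
Ref.~\cite{Gralak}), continuous up to the real axis, and real on the imaginary
axis. For real $\omega>0$, Eq.~(\ref{loga}) shows that the transmitted phase
$\phi=-{\rm Im}\ln a$ satisfies $\phi>-\pi/2$. Without carriers,
\[
a_0=\frac{(n+1)(n+n_s)}{4n}\,e^{-in\omega d}\,(1-re^{2in\omega d}),
\]
and the corresponding phase obeys $\phi_0\leq n\omega d+\arcsin|r|$.

We also need the high frequency behavior of $\ell=\ln a-\ln a_0$. If $E_0$ is
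the field without carriers, then
\[
E(x)=E_0(x)+\int_x^d\frac{\sin n\omega(x'-x)}{n\omega}\,v(x')E(x')\,dx' .
\]
Since $v$ is bounded, iteration gives
$E-E_0=O(|\omega|^{-1}e^{n(d-x){\rm Im}\,\omega})$. Let
$G=\cos n\omega x-(i/n)\sin n\omega x$. The Wronskian $GE'-G'E$ equals
$2i\omega a$ at $x=0$ and $2i\omega a_0$ at $x=d$, and its derivative is $GvE$.
Thus
\[
a-a_0=\frac{i}{2\omega}\int_0^dGvE\,dx .
\]
Because $|r|<1$, the ratio $GE/a_0$ is bounded at large $|\omega|$. Along any
ray $0<\arg\omega<\pi$ it tends to $1/n$ for $0<x<d$. It follows that
$\omega\ell$ is bounded at large $|\omega|$ and tends to $i\omega_p^2d/2n$ on
these rays.

Now integrate $\ell\,\omega/\sqrt{\omega^2-\omega_1^2}$ along the real axis and
around a large semicircle. By dominated convergence the semicircle contributes
$-\pi\omega_p^2d/2n$. Combining $\omega$ with $-\omega$, we find
\begin{eqnarray}
\frac{\pi d}{2n}\,\omega_p^2&=&\int_{\omega_1}^\infty\ln\frac{t_0}{t}\,
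\frac{\omega\,d\omega}{\sqrt{\omega^2-\omega_1^2}}\nonumber\\
&&+2\int_0^{\omega_1}(\phi_0-\phi)\,
\frac{\omega\,d\omega}{\sqrt{\omega_1^2-\omega^2}} ,
\label{identity}
\end{eqnarray}
where the first integral converges as an improper integral. The two phase
bounds limit the second term to
$\pi nd\omega_1^2/2+(\pi+2\arcsin|r|)\omega_1$, which proves
Eq.~(\ref{optical}).

The replacement of $\phi$ by $-\pi/2$ cannot be improved. For a uniform Drude
film with vanishing damping and large $\omega_p$, Eq.~(\ref{loga}) gives
$\phi+\pi/2\simeq(1+n_s)\omega/\omega_p$ on $(0,\omega_1)$, so the error in
$\omega_p^2$ tends to zero. The only other loss is the estimate of the known
function $\phi_0$, and it is absent when $r=0$.

For the second step we take $N$ equivalent molecules on the fcc lattice, with
$N$ conduction electrons and the Hamiltonian $H=H_0+H_1$. The term $H_1$ is
spin independent hopping between nearest neighbors. Its amplitudes may depend
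on the orbitals, the molecular orientations and the vibrational coordinates.
Of $H_0$ we require only that it commute with the electron number $n_i$ and the
spin ${\bf s}_i$ of every molecule. It may contain on-site and long range
Coulomb forces, Hund coupling, Jahn-Teller coupling, and the energy of nuclear
motion, all at arbitrary strength. (The nuclear motion can be truncated to a
finite number of states; no estimate depends on the cutoff.) Averages refer to
the thermal state $\rho$ at $\beta=1/k_BT$.

Define $K=-\langle H_1\rangle/N$. For cubic lattice parameter $a_L$, there are
$4/a_L^3$ molecules per unit volume, and the mean square projection of a bond on
the field is $a_L^2/6$. The direction averaged optical sum rule \cite{Maldague}
is then, in SI units,
\begin{equation}
K=\frac{3\epsilon_0a_L}{2e^2}\,(\hbar\omega_p)^2 .
\label{sumrule}
\end{equation}

Let $P$ be the probability that a molecule has total spin $1/2$, and define
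$u\geq0$ by
\begin{equation}
u\tanh u=\frac{K}{2Pk_BT}.
\label{u}
\end{equation}
Let $\chi_{\rm loc}$ be the static response of $s_i^z$ to a field acting on
molecule $i$, and $\chi_0=\beta/4$ the Curie value for a free spin. Then, at
every temperature,
\begin{equation}
\frac{\chi_{\rm loc}}{\chi_0}\geq P\,\frac{\tanh u}{u}.
\label{curie}
\end{equation}
Moreover, every observable $B$ that commutes with the three components of
${\bf s}_i$ satisfies
\begin{equation}
4\langle(s_i^z-B)^2\rangle\geq\frac{P}{\cosh^2u}.
\label{predict}
\end{equation}
When $K$ is small compared to $k_BT$ and $P$ is near unity, Eq.~(\ref{curie})
says that the molecule carries a Curie moment. Equation~(\ref{predict}) says
that no measurement on the rest of the crystal can predict its direction. This
excludes both singlet pairing and a large ordered moment.

Both inequalities rest on the energy cost of rotating one spin, an idea that
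goes back to Mermin and Wagner \cite{Mermin}. Let $R=\exp(-i\theta s_i^x)$. It
leaves $H_0$ unchanged. The hopping terms attached to $i$, whose average is
$-2K$, are multiplied by $\cos(\theta/2)$. They also acquire a part
proportional to $\sin(\theta/2)$, which is a vector in spin space and has zero
average. Therefore
\begin{equation}
\langle RHR^\dagger-H\rangle=2K\,[1-\cos(\theta/2)] .
\label{cost}
\end{equation}
The cost is fixed by the optical weight, whatever the interactions are.

To obtain Eq.~(\ref{curie}) we use the inequality of Falk and Bruch
\cite{Falk}, which was applied to the Hubbard model by Kubo and Kishi
\cite{Kubo}. For a Hermitian $A$ with $\langle A\rangle=0$, it states that the
static susceptibility obeys
\[
\chi_A\geq\beta\langle A^2\rangle\,
f\!\left(\frac{\beta\langle[A,[H,A]]\rangle}{4\langle A^2\rangle}\right),
\]
where the decreasing function $f$ is defined by $f(y\tanh y)=(\tanh y)/y$.
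Take $A=s_i^z$. The $\theta^2$ term of Eq.~(\ref{cost}) and spin isotropy give
$\langle[A,[H,A]]\rangle=K/2$. The right side increases with
$\langle A^2\rangle$, and $\langle A^2\rangle\geq P/4$. This yields
Eq.~(\ref{curie}).

The bound is attained in both of its limits by independent electrons with one
active orbital per molecule. For weak hopping the whole spin spectrum lies at
energies much less than $k_BT$, and the first moment $K/2$ gives
$\chi_{\rm loc}/\chi_0=P-\beta K/6+\dots$, in agreement with the expansion of
Eq.~(\ref{curie}). For isolated pairs with hopping amplitude $h$ at $T\to0$, one
has $P=1/2$ and $K=h$. The operator $s_i^z$ then excites a single level at
$2h$ with weight $1/8$. Thus $\chi_{\rm loc}=1/(8h)=P^2/(2K)$, which is the
large $u$ form of the bound.

For Eq.~(\ref{predict}) we use the relative entropy
$D(\rho\|\rho')={\rm Tr}\,\rho(\ln\rho-\ln\rho')$, in the spirit of the thermal
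area law \cite{Wolf}. For $\rho'=R\rho R^\dagger$ it equals $\beta$ times the
energy in Eq.~(\ref{cost}). Measure $B$ and ${\bf s}_i^2$, keep the spin of
molecule $i$ if it is $1/2$, and discard everything else except the outcomes.
This operation cannot increase $D$ \cite{Lindblad}.

Let $p_b$ be the probability of finding spin $1/2$ and $B=b$, so that
$\sum_bp_b=P$. Let ${\bf m}_b$ be the polarization of the spin after this
outcome, and $z_b$ its $z$ component. Since $R$ commutes with the measured
observables, it preserves $p_b$ and rotates ${\bf m}_b$ about the $x$ axis. The
relative entropy of the two spin states is
\[
(1-\cos\theta)\,[(m_b^y)^2+z_b^2]\,
\frac{{\rm artanh}\,|{\bf m}_b|}{|{\bf m}_b|},
\]
which is at least $(1-\cos\theta)\,z_b\,{\rm artanh}\,z_b$. Comparing with
Eq.~(\ref{cost}) as $\theta\to0$ gives
\[
\sum_bp_b\,z_b\,{\rm artanh}\,z_b\leq\beta K/2 .
\]
The function $z\,{\rm artanh}\,z$ is increasing and convex in $z^2$, because its
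power series has positive coefficients. Jensen's inequality and Eq.~(\ref{u})
now imply $\sum_bp_bz_b^2\leq P\tanh^2u$. For a given outcome, the mean square
of $s_i^z-b$ is at least the variance $(1-z_b^2)/4$. Summation over $b$ proves
Eq.~(\ref{predict}).

In a translation invariant state this constrains the structure factor
$S({\bf q})=\sum_j\langle s_0^zs_j^z\rangle e^{i{\bf q}\cdot{\bf R}_j}$. Let
$\bar S$ be its harmonic mean over the Brillouin zone, and let $g_j$ be the
Fourier coefficients of $\bar S/S({\bf q})$. Then $g_0=1$, and
$\sum_jg_js_j^z$ has mean square $\bar S$. The choice
$B=-\sum_{j\neq0}g_js_j^z$ gives
\begin{equation}
4\bar S\geq P/\cosh^2u .
\label{harmonic}
\end{equation}
For free spins $4S({\bf q})=1$. Hence, for small $u$ and $P$ near unity, the
spin fluctuations can be strongly suppressed only in a small part of the zone.

The probability $P$ is also controlled by $K$. Let $F_0(\nu)$ be the free energy
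of $H_0$ at fixed molecular charges $\nu=\{n_i\}$, and $F_0(1)$ its value when
all $n_i=1$. Suppose that
\[
F_0(\nu)\geq F_0(1)+\frac U2\sum_i(n_i-1)^2 .
\]
Here $U$ is an effective repulsion, which includes the reductions due to
molecular relaxation and intersite attraction. If $U>6k_BT$, then
\begin{equation}
1-P\leq\delta\equiv\langle(n_i-1)^2\rangle\leq
\frac{K+0.1\,k_BT}{U/2-3k_BT}.
\label{charge}
\end{equation}

The first inequality holds because a singly charged molecule has spin $1/2$.
For the second, note that $H_1$ has zero average at fixed charges, so the
variational principle gives $F\leq F_0(1)$ for the true free energy. Next,
remove the elements of $\rho$ between different $\nu$. This preserves
$\langle H_0\rangle$ and does not lower the entropy. The variational principle
in each charge sector then gives
\[
F+NK\geq\sum_\nu p_\nu F_0(\nu)-k_BT\,\Sigma ,
\]
where $\Sigma=-\sum_\nu p_\nu\ln p_\nu$ is the entropy of the charge
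distribution. By subadditivity and Gibbs' inequality,
\[
\Sigma/N\leq3\delta+\ln\sum_{k\geq0}e^{-3(k-1)^2}<3\delta+0.1 .
\]
Together these give $U\delta/2\leq K+k_BT(3\delta+0.1)$, which is
Eq.~(\ref{charge}). The right sides of Eqs.~(\ref{curie}) and (\ref{harmonic})
increase with $P$ and decrease with $K$. Equations (\ref{optical}),
(\ref{sumrule}) and (\ref{charge}) can therefore be inserted directly, and the
transmission bounds the spin response.

We now apply the results to sample I of Ref.~\cite{Martin} at $125^\circ$C,
where $k_BT=34.3$ meV. The numbers are estimates, since we use the published fit
in place of the raw spectra. We take $d=2.5\,\mu$m, $a_L=14.1$ \AA, $n_s=3.42$
for silicon, and a background index $n=2.1$ typical of solid C$_{60}$. The
reported resistivity corresponds to
$\ln(t_0/t)\approx\sigma_1d/(\epsilon_0cn)=2.5$. This is an attenuation by a
factor of twelve, consistent with the drop seen on doping. The reported spectra
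cover at least the range from 480 to 4000 cm$^{-1}$, whose upper end is
0.496 eV.

With $\omega_1$ at 480 cm$^{-1}$, the measured part of the integral in
Eq.~(\ref{optical}) contributes 15.2 meV to $K$. The two terms that replace the
low frequency extrapolation add 4.3 meV. Independent electrons in a one-sixth
filled band of width $W=0.6$ eV, with constant density of states, would have
$K=5W/12=250$ meV at low temperature. A Drude peak hidden below the measured
range cannot make up this difference.

The part of the integral above 0.5 eV was not measured. Table~\ref{table} shows
its effect if the attenuation by the $t_{1u}$ electrons continues at the same
level up to an energy $E_c$. We assume $U=0.7$ eV, somewhat below the calculated
on-site values \cite{Gunnarsson}. For comparison, the band just described has
the zero temperature susceptibility
\[
\chi_{\rm loc}=\frac3W\Big(\frac16\ln6+\frac56\ln\frac65\Big),
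\]
which is $0.31\chi_0$ when $\chi_0$ is evaluated at $125^\circ$C. The lower
bound exceeds this value in every row. To evade that conclusion, more than three
quarters of the $t_{1u}$ weight would have to lie above 0.5 eV, an energy close
to the full bandwidth.

\begin{table}
\caption{Approximate upper limit on $K$ if the attenuation extends to $E_c$, and
the lower bounds that follow for this $K$ from Eqs.~(\protect\ref{charge}),
(\protect\ref{curie}) and (\protect\ref{harmonic}). For free spins the last three
columns would equal unity.}
\label{table}
\begin{tabular}{ccccc}
$E_c$ (eV)&$K$ (meV)&$P$&$\chi_{\rm loc}/\chi_0$&$4\bar S$\\
\tableline
0.5&20&0.90&0.81&0.64\\
1.0&35&0.84&0.68&0.43\\
1.5&50&0.78&0.55&0.26\\
2.5&81&0.65&0.33&0.05\\
\end{tabular}
\end{table}

The inequalities are exact under the stated hypotheses, but the entries of
Table~\ref{table} are conditional on $U$ and on the absorption above 0.5 eV. A
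near infrared spectrum, with the interband transitions separated out, would fix
the latter. We have not bounded the uniform susceptibility, the NMR relaxation
rate or the dc conductivity, each of which refers to a single wave vector or
frequency. The covalently bonded polymer and dimer phases are not treated.

In conclusion, the IR transmission of a film limits the total kinetic energy of
its carriers, including the part hidden below the measured range. That energy in
turn limits how far the molecular spins can depart from free moments, at any
interaction strength. In rocksalt RbC$_{60}$ the weight below 0.5 eV corresponds
to less than $k_BT$ per molecule. Unless most of the $t_{1u}$ weight lies at
higher energy, the IR conductivity found by Martin {\it et al.} implies the local
moments that appeared to contradict it.

\end{document}
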